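# Belief-Averaging and Relative Utilitarianism without Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the aggregation of preferences over Savage acts when there are sufficiently many outcomes. Exactly one social welfare function satisfies the Pareto principle under common beliefs, independence of redundant acts, continuity in beliefs, and anonymity. It averages the agents' beliefs and adds their utility functions, each normalized to the unit interval. No monotonicity or separability axiom is needed, in contrast to the theorems of Dhillon and Mertens (1999) and Brandl (2021). We also determine all solutions when agents and society are sensitive to ambiguity. Finally, we drop the assumption that society maximizes expected utility and obtain ex-post and ex-ante relative utilitarianism from axiom systems that differ in a single condition.

---

Harsanyi (1955) showed that a Paretian society of expected utility maximizers must maximize a weighted sum of its members' utilities. His theorem does not say what the weights are. Dhillon and Mertens (1999) set out to derive them from weakened versions of Arrow's (1951) axioms. They arrived at *relative utilitarianism*, which rescales every utility function to $[0,1]$ and adds the results. Brandl (2021) extended this program to subjective uncertainty. His solution, *belief-averaging and relative utilitarianism* (BARU), combines relative utilitarianism with the average of the agents' beliefs.

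Both theorems replace Arrow's independence condition by the requirement that redundant alternatives be ignored. This is a weak requirement, since it lets the weights depend arbitrarily on the set of attainable utility vectors. Both theorems therefore add a monotonicity axiom, which links a society's preferences to those of the society with one concerned agent fewer. In Brandl's theorem this axiom is a separability condition and does much of the work. It yields linear aggregation, and it makes an agent's weight independent of the other agents' preferences.

We show that under uncertainty such an axiom can be dispensed with. It suffices that society's evaluation of each act converge whenever the agents' probabilities of each event converge. The Pareto principle is needed only in Harsanyi's original case, in which all agents hold the same belief. No axiom then says how society should respond to a disagreement about probabilities. Linear pooling, the separate aggregation of beliefs and tastes, and the normalization to $[0,1]$ are all conclusions.

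The argument extends beyond the Bayesian model. For maxmin preferences, the axioms force relative utilitarianism and a fixed set of weighted averages of the agents' sets of priors. A variant applies when society's preferences are arbitrary weak orders. Table 1 places these results in the literature.

| | Setting | Main addition to independence of redundant alternatives |
|---|---|---|
| Dhillon and Mertens (1999) | risk | monotonicity |
| Peitler and Schlag (2026) | risk | independence of outcomes between each agent's best and worst |
| Sprumont (2019) | uncertainty, full Pareto | the same, and belief irrelevance |
| Kurata and Nakamura (2025) | uncertainty, full Pareto | belief irrelevance |
| Brandl (2021) | uncertainty, Bayesian society | restricted monotonicity |
| Theorems 1 and 2 | uncertainty and ambiguity | continuity in beliefs |

*Table 1: Routes to the normalization of utilities to the unit interval.*

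**Discussion of the axioms.** Agents who disagree about an event can bet on it, and betting enlarges the set of attainable utility vectors. If the disagreement is complete, this set is the whole unit cube. It then carries no information beyond the range of each agent's utility function. Continuity spreads this conclusion to all profiles, because complete disagreement can be confined to an arbitrarily remote matter.

**Example 1.** States are infinite sequences of coin tosses, and two agents believe that the tosses are fair and independent. Outcomes $a,b,x,y$ give the utility vectors $(1,0.6)$, $(0,1)$, $(0.8,0)$, $(0,0.6)$. Consider the rule that averages beliefs and weights each agent inversely to her utility at the maximizer of the Nash product. Brandl uses this rule to show that his monotonicity axiom cannot be dropped. Here the maximizer is $a$, the weights are proportional to $(0.6,1)$, and society prefers $y$ to $x$.

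Now let agent 1 become certain that toss $k$ is heads, and agent 2 that it is tails. The act that yields $a$ on heads and $b$ on tails gives both agents expected utility 1. The weights become equal, and society prefers $x$ to $y$. This reversal between two sure outcomes occurs for every $k$. Yet as $k\to\infty$, each agent's probability of every event converges to its original value.

Our continuity axiom excludes this behavior. Brandl's does not, since it concerns only beliefs that converge uniformly over all events. On the other hand, his axiom also covers changes in utilities and ours does not. Neither implies the other.

Sections 1 and 2 give the model and the axioms, and Sections 3 to 5 state the results. Section 6 examines the assumptions, and Section 7 discusses earlier work. All proofs are in the appendix.

## 1. Preferences and Social Welfare Functions

Let $(\Omega,\mathcal E)$ be a measurable space of **states**. Let $\Pi$ be the set of non-atomic, countably additive probability measures on it, assumed non-empty. Let $O$ be a set of **outcomes**. An **act** is a measurable map $f\colon\Omega\to O$ with finite range. For a sub-sigma-algebra $\mathcal E'$ and $X\subset O$, let $\mathcal A(\mathcal E',X)$ be the set of $\mathcal E'$-measurable acts with values in $X$. Partitions are always finite and measurable.

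The set of **agents** is $I=\{1,\dots,n\}$ with $n\ge2$. Agent $i$ has a **belief** $\pi_i\in\Pi$ and a non-constant **utility function** $u_i$ with a best and a worst outcome. Her preference relation $\succcurlyeq_i$ ranks acts by $\int u_i\circ f\,d\pi_i$. We choose the representation with $\min u_i=0$ and $\max u_i=1$, and identify a **profile** of preferences with the pair $(\boldsymbol\pi,\mathbf u)$. We regard $\mathbf u$ as a map from $O$ to $[0,1]^n$.

A set $X\subset O$ **anchors** $\mathbf u$ if it contains a best and a worst outcome for every agent. For real functions $u,u'$, we write $u\equiv u'$ if $u=\alpha u'+\beta$ with $\alpha>0$ and $\beta\in\mathbb R$.

A **social welfare function** (SWF) $\Phi$ assigns to each profile a preference relation $\succcurlyeq$ of society. Until Section 4, this relation is represented by a belief in $\Pi$ and a bounded utility function. We normalize the latter to have infimum 0 and supremum 1, or to be 0 if it is constant. Society's expected utility of $f$ is denoted $V_{\boldsymbol\pi,\mathbf u}(f)$. The SWF is **BARU** if society's preferences are always represented by
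$$\frac1n\sum_{i}\pi_i\qquad\text{and}\qquad\sum_i u_i .$$

## 2. Axioms for Social Welfare Functions

**Common-belief Pareto.** Suppose all agents have the same belief $\pi\in\Pi$. If $f\succcurlyeq_i g$ for all $i$, then $f\succcurlyeq g$. If also $f\succ_i g$ for some $i$, then $f\succ g$.

This axiom is silent whenever beliefs differ, so it is not exposed to spurious unanimities or to the impossibility of Mongin (1995).

The next axiom is Brandl's. A set $\mathcal A(\mathcal E',X)$ is **co-redundant** for a profile if

1. for every act $f$ there is $g\in\mathcal A(\mathcal E',X)$ with $f\sim_i g$ for all $i$, and
2. every agent's belief is non-atomic on $\mathcal E'$.

**Independence of redundant acts.** If a set is co-redundant for two profiles and each agent's preferences over it are the same in both, then so are society's.

**Continuity in beliefs.** If $\pi_i^k(E)\to\pi_i(E)$ for every agent $i$ and event $E$, then $V_{\boldsymbol\pi^k,\mathbf u}(f)\to V_{\boldsymbol\pi,\mathbf u}(f)$ for every $\mathbf u$ and every act $f$.

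**Anonymity.** Permuting the agents' preferences leaves society's preferences unchanged.

## 3. Characterization of Belief-Averaging and Relative Utilitarianism

Call the agents' beliefs **polarized** if there is a partition $(A_1,\dots,A_n)$ with $\pi_i(A_i)=1$ for all $i$. With polarized beliefs, agent $i$'s expected utility can be set freely on $A_i$ without affecting anyone else. Acts with values in an anchoring set therefore make all other acts redundant, and so do acts measurable with respect to a suitable small sigma-algebra. Moreover, every profile of beliefs is a limit of polarized ones, as in Example 1. These observations give our first result, which uses no Pareto condition.

**Proposition 1.** *Let $\Phi$ satisfy independence of redundant acts and continuity in beliefs.*

*(a) Society's utility function depends only on $\mathbf u$. Denote it by $\psi(\mathbf u)$.*

*(b) If $\psi(\mathbf u)$ is not constant, society's probability of an event $E$ depends only on $\mathbf u$, $E$, and $\pi_1(E),\dots,\pi_n(E)$.*

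*(c) If $\mathbf u=\mathbf u'$ on an anchoring set $X$, then $\psi(\mathbf u)\equiv\psi(\mathbf u')$ on $X$. If $\psi(\mathbf u)$ is not constant on $X$, then society's belief is the same at $(\boldsymbol\pi,\mathbf u)$ and $(\boldsymbol\pi,\mathbf u')$ for all $\boldsymbol\pi$.*

By (a), Harsanyi's theorem carries over from common beliefs to all profiles. By (c), the weights it provides can be transported from one profile to another. Part (b) leads to linear pooling. Let $\Delta$ be the set of probability vectors in $\mathbb R^n$.

**Proposition 2.** *Let $|O|\ge 2n+3$. An SWF satisfies common-belief Pareto, independence of redundant acts, and continuity in beliefs if and only if there are $v,w\in\Delta$, with all $w_i>0$, such that society's preferences at every profile are represented by*
$$\sum_i v_i\pi_i\qquad\text{and}\qquad\sum_i w_iu_i .$$

Anonymity equalizes the weights and gives the main result.

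**Theorem 1.** *Let $|O|\ge2n+3$. BARU is the only SWF that satisfies common-belief Pareto, independence of redundant acts, continuity in beliefs, and anonymity.*

**Remark 1 (Comparison with Brandl's theorem).** Theorem 1 uses neither restricted monotonicity nor Brandl's axiom that no agent can impose her belief. It covers two agents, and it makes no exception for profiles with equal or opposite utility functions. In return, it uses a different continuity axiom, requires best and worst outcomes, and needs more than Brandl's four outcomes. The bound on $|O|$ is harmless if the outcome set can vary and adding redundant outcomes does not affect society's preferences, since one can then duplicate an outcome.

**Remark 2 (Measurability instead of continuity).** On a large state space, no continuity is needed. Let $\Omega=\{0,1\}^T$ with $T$ uncountable and the product sigma-algebra. The results of this section remain true if each map $\boldsymbol\pi\mapsto V_{\boldsymbol\pi,\mathbf u}(f)$ is only required to be measurable with respect to the sigma-algebra generated by the maps $\boldsymbol\pi\mapsto\pi_i(E)$.

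## 4. Preferences That Are Sensitive to Ambiguity

We now let agents and society rank acts by $J(u\circ f)$, where $J$ need not be an expectation. A **variable** is a measurable real function on $\Omega$ with finite range. Give $\Pi$ the metric $\sup_E|\pi(E)-\pi'(E)|$. A **general belief** is a real functional $J$ on variables such that $J(\alpha\xi+\beta)=\alpha J(\xi)+\beta$ for $\alpha\ge0$ and $\beta\in\mathbb R$, and
$$\min_{\pi\in P}\int(\xi-\eta)\,d\pi\;\le\;J(\xi)-J(\eta)\;\le\;\max_{\pi\in P}\int(\xi-\eta)\,d\pi\qquad\text{for all }\xi,\eta \tag{1}$$
for some non-empty compact $P\subset\Pi$. We call such a $P$ a **support** of $J$, and write $\bar J(\xi)=-J(-\xi)$.

These are the invariant biseparable functionals of Ghirardato, Maccheroni, and Marinacci (2004) with a compact set of non-atomic priors. They allow ambiguity aversion, ambiguity seeking, and mixtures of the two. A general belief is **Bayesian** if it is linear, that is, an expectation under some $\pi\in\Pi$. It is **maxmin** if it is concave, that is, the minimum of the expectations over a compact convex subset of $\Pi$ (Gilboa and Schmeidler, 1989).

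The axioms carry over directly. Common-belief Pareto still applies only when all agents share a Bayesian belief. Condition 2 of co-redundancy asks for a support whose members are non-atomic on $\mathcal E'$. Convergence of beliefs means $J_i^k(\xi)\to J_i(\xi)$ for every $\xi$.

For general beliefs we need one more weakening of the Pareto principle. An event is **null** for an agent if she is indifferent between any two acts that coincide outside it.

**Ex-post Pareto indifference.** If $f(\omega)\sim_i g(\omega)$ for all $i$ and all $\omega$ outside an event that is null for every agent, then $f\sim g$.

**Theorem 2.** *Let $|O|\ge2n+3$.*

*(a) Let society be maxmin, and let the agents' domain be all Bayesian beliefs or all maxmin beliefs. An SWF satisfies the axioms of Proposition 2 if and only if there are a strictly positive $w\in\Delta$ and a non-empty compact convex $M\subset\Delta$ such that, when the agents have the sets of priors $P_1,\dots,P_n$, society's preferences are represented by*
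$$\bigcup_{v\in M}\sum_i v_iP_i\qquad\text{and}\qquad\sum_i w_iu_i .$$

*(b) Let agents and society have general beliefs. An SWF satisfies the axioms of Proposition 2 and ex-post Pareto indifference if and only if society's preferences are always represented by*
$$\xi\mapsto F\big(J_1(\xi),\dots,J_n(\xi),\bar J_1(\xi),\dots,\bar J_n(\xi)\big)\qquad\text{and}\qquad\sum_iw_iu_i ,$$
*for a fixed strictly positive $w\in\Delta$ and a fixed non-decreasing $F\colon\mathbb R^{2n}\to\mathbb R$ with $F(\alpha z+\beta\mathbf 1)=\alpha F(z)+\beta$ for $\alpha\ge0$ and $\beta\in\mathbb R$.*

Thus ambiguity widens the choice of pooling operators but leaves the aggregation of utilities unchanged. The set $M$ describes how cautious society is about whose belief to trust. If society adds no ambiguity of its own, the solution is again unique.

**Corollary 1.** *Let $|O|\ge2n+3$ and let agents and society be maxmin. Exactly one SWF satisfies the axioms of Theorem 1 and is Bayesian whenever all agents are. It is represented by the Minkowski average $\frac1n\sum_iP_i$ and $\sum_iu_i$.*

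## 5. Societies That Need Not Maximize Expected Utility

In this section the agents are Bayesian, $O$ is infinite, and society's preferences are only required to be complete and transitive. Since they need not have a numerical representation, we replace continuity by a second weakening of Arrow's independence condition.

**Small worlds.** For every profile and all acts $f,g$, there is a partition such that society's ranking of $f$ and $g$ is unaffected by any change of beliefs that preserves each agent's probabilities of its cells.

The partition may depend on the profile and be arbitrarily fine. The axiom places no restriction on how utilities are compared.

Let $L$ be the set of finitely supported probability distributions on $[0,1]^n$. Given a profile, let $d(f)\in L^n$ be the tuple whose $j$th component is the distribution of $\mathbf u\circ f$ under $\pi_j$.

**Proposition 3.** *An SWF satisfies ex-post Pareto indifference, independence of redundant acts, and small worlds if and only if there is a weak order $\succcurlyeq^*$ on $L^n$ such that, at every profile,*
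$$f\succcurlyeq g\iff d(f)\succcurlyeq^*d(g).$$

So the normalization to $[0,1]$ is not specific to utilitarianism. Any society that accepts these three axioms, however egalitarian or cautious, compares utilities on this scale.

Recall Savage's (1954) **sure-thing principle**: if $f=f'$ and $g=g'$ on an event, and $f=g$ and $f'=g'$ outside it, then $f\succcurlyeq g$ if and only if $f'\succcurlyeq g'$. **Statewise dominance** says that $f\succcurlyeq g$ whenever $f(\omega)\succcurlyeq g(\omega)$ for all $\omega$. **Pareto indifference** says that $f\sim g$ whenever $f\sim_ig$ for all $i$. **Ex-ante relative utilitarianism** (Sprumont, 2019) ranks acts by $\sum_i\int u_i\circ f\,d\pi_i$.

**Theorem 3.** *Consider the SWFs that satisfy the axioms of Proposition 3, common-belief Pareto, anonymity, and the sure-thing principle for society.*

*(a) Exactly one of them satisfies statewise dominance, namely BARU.*

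*(b) Exactly one of them satisfies Pareto indifference, namely ex-ante relative utilitarianism.*

Theorem 3 involves no continuity or Archimedean assumption. In part (a), the existence of a social belief and a social utility function is a conclusion.

## 6. Independence of the Axioms

The first four functions show that no axiom can be omitted from Theorem 1. The last two concern the domain. All of them average the agents' beliefs.

**Function 1 (Squared utilities).** Society's utility function is $\sum_iu_i^2$. This violates only common-belief Pareto.

**Function 2 (A distinguished outcome).** Fix $x_0\in O$ and use $\sum_i(1+u_i(x_0))u_i$. This violates only independence of redundant acts.

**Function 3 (Nash weights).** The rule in Example 1 has positive weights that depend symmetrically on the closure of the set of attainable utility vectors. It violates only continuity in beliefs.

**Function 4 (Unequal weights).** Use $\sum_iw_iu_i$ with fixed, positive, unequal weights. This violates only anonymity.

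**Function 5 (Few outcomes).** Let $3\le|O|\le2n$. Choose $\mathbf u^*$ so that every outcome is the unique best or unique worst outcome of some agent. After a perturbation, the $u_i^*$ are distinct and $u_1^*,u_2^*,1$ are linearly independent. Use BARU, except that at $\mathbf u^*$ and its permutations society has a fixed positive combination of the $u_i^*$ that is not equivalent to their sum. At these profiles, a co-redundant set must use all outcomes, so all four axioms hold. Hence the bound $2n+3$ cannot be lowered by more than two. Peitler and Schlag (2026) find the same obstruction under risk.

**Function 6 (Agreement on null events).** Restrict the domain to beliefs with strictly positive densities $\rho_i$ with respect to a fixed $\mu\in\Pi$. Let $K_X$ be the closed convex hull of $\mathbf u(X)$, and let $h_X$ be its support function. For $\lambda\in\mathbb R^n$,
$$\sup_{f\in\mathcal A(\mathcal E,X)}\sum_i\lambda_i\int u_i\circ f\,d\pi_i=\int h_X(\lambda_1\rho_1,\dots,\lambda_n\rho_n)\,d\mu .$$
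If $K_X\ne K_O$, then $h_X<h_O$ on an open set, and for suitable $\lambda$ the argument of $h_X$ lies in that set with positive probability. So co-redundancy forces $K_X=K_O$. Using the Nash weights of $K_O$ therefore satisfies all four axioms on this domain.

## 7. Related Literature on Preference Aggregation

The framework, independence of redundant acts, and BARU are due to Brandl (2021), who builds on Dhillon and Mertens (1999). He obtains linear pooling through the restricted Pareto condition of Gilboa, Samet, and Schmeidler (2004). Here that condition follows from the axioms.

Sprumont (2019) and Peitler and Schlag (2026) assume that outcomes lying between every agent's best and worst outcomes are irrelevant. This is essentially the conclusion of Proposition 1(c). Peitler and Schlag deduce relative utilitarianism from it under risk, with $2n+4$ outcomes, and show that independence of redundant alternatives would not suffice there. Lemma 7 below is a variant of their argument and uses their device of outcomes that are best for one agent and worst for the others.

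Kurata and Nakamura (2025) come closest to our use of redundancy. Their Lemma 1 already shows that independence of redundant outcomes yields the normalization to $[0,1]$ once beliefs can be varied. They assume belief irrelevance, which says that the ranking of sure outcomes does not depend on beliefs. They also assume a continuity condition and the full Pareto principle, which excludes BARU. We derive belief irrelevance, use only weak Pareto conditions, and determine society's belief as well. Theorem 3(b) is close to their results and to Sprumont's, and is included for comparison with part (a).

Proposition 1(b) is the marginalization property, which McConway (1981) takes as an axiom to characterize linear pooling. The operator in Theorem 2(a) is due to Crès, Gilboa, and Vieille (2011). Hill (2012) characterizes it in a multi-profile setting, assuming that society's evaluation of an act depends only on the agents' evaluations of it. Both papers assume a common utility function. Alon and Gayer (2016), Qu (2017), and Pivato and Tchouante (2024) allow different tastes under ambiguity. Their results concern a single profile and leave the weights open.

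## 8. Discussion

**The role of complete disagreement.** Function 6 shows that our results depend on admitting beliefs that disagree about null events. Such beliefs belong to Brandl's domain and are common in rich state spaces. Two agents who attribute different biases to a coin, however slight the difference, hold polarized beliefs about the infinite sequence of its tosses. We do not know a useful description of all solutions when the agents must agree on null events.

**The results as an impossibility.** One may object to normalizing by the range, which makes welfare comparisons depend on extreme outcomes. One may also object to linear pooling, which does not commute with Bayesian updating (see Dietrich, 2021). The earlier theorems allowed either objection to be met by giving up monotonicity. By Proposition 2, a Bayesian society that rejects either feature must give up Harsanyi's Pareto condition, let redundant acts matter, or respond discontinuously to beliefs.

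# APPENDIX: Proofs

Sections A to D treat the settings of Proposition 2 and Theorem 2 together. Profiles are written $(\mathbf J,\mathbf u)$, and we identify $\pi\in\Pi$ with its expectation. Two beliefs **agree on** a partition or sigma-algebra if they coincide on all variables measurable with respect to it.

A profile of beliefs $\mathbf J$ is **finite** if every $J_i$ has a finite support. We then fix such supports and call their members the **priors** of $\mathbf J$. A finite $\mathbf J$ is **polarized by** a partition $(A_i)$ if all priors of agent $i$ give $A_i$ probability 1. Bayesian profiles are finite.

## A. Randomization and Identification

We use Lyapunov's (1940) theorem that the range of a finite-dimensional non-atomic vector measure is convex. Let $Q$ be a finite set of probabilities that are non-atomic on $\mathcal E'$, and let $\mathcal C\subset\mathcal E'$ be a partition. Each cell can be halved simultaneously for all members of $Q$. Repeat this, and record the successive halves as binary digits. The result is an $\mathcal E'$-measurable $U\colon\Omega\to[0,1]$ that is uniform and independent of $\mathcal C$ under every member of $Q$. We call $U$ a **coin** for $Q$ and $\mathcal C$.

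Suppose $Q$ contains an $\varepsilon$-net of a support of $J$. Then we call $U$ an **$\varepsilon$-coin** for $J$. By (1),
$$\big|J(1_{\{U\le\xi\}})-J(\xi)\big|\le2\varepsilon\qquad\text{and}\qquad\Big|J(h\circ U)-\int_0^1h\Big|\le\varepsilon \tag{2}$$
for every $\mathcal C$-measurable $\xi$ and every finite-valued Borel $h$, both with values in $[0,1]$. Finitely many beliefs have a common $\varepsilon$-coin for every $\varepsilon>0$. In particular, *two beliefs that coincide on indicators are equal*.

Every compact $P\subset\Pi$ is dominated by some $\mu\in\Pi$: take a convex combination, with positive weights, of a countable dense subset. If $\mu$ is non-atomic on $\mathcal E'$, so is every member of $P$.

**Lemma 1.** *Let $J,J'$ have supports that are non-atomic on $\mathcal E'$. If $(J,u)$ and $(J',u')$ induce the same preferences on $\mathcal A(\mathcal E',X)$, then $u\equiv u'$ on $X$. If $u$ is not constant on $X$, then $J$ and $J'$ agree on $\mathcal E'$.*

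*Proof.* Constant acts show that $u$ is constant on $X$ if and only if $u'$ is. Assume neither is. Let $p,q$ be finitely supported lotteries on $X$ with $u(p)>u(q)$, where $u(p)$ denotes expected utility. Realize them as functions of an $\mathcal E'$-measurable $\varepsilon$-coin for $J$ and $J'$. Letting $\varepsilon\to0$ in (2) gives $u'(p)\ge u'(q)$. Thus $u$ and $u'$ are non-zero linear functionals on the finitely supported signed measures of mass zero, and $u>0$ implies $u'\ge0$. Hence $u\equiv u'$ on $X$.

Bets between two non-indifferent outcomes now show that $J$ and $J'$ order the indicators of events in $\mathcal E'$ in the same way. Suppose $J(\xi)<t<J'(\xi)$ for an $\mathcal E'$-measurable $\xi$, which we may take to have values in $[0,1]$. By (2), for small $\varepsilon$ they order $\{U\le\xi\}$ and $\{U\le t\}$ differently, a contradiction. The reverse inequality is symmetric. ∎

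Let $J$ have a finite support $P$, and let $\pi(H)=t>0$ for all $\pi\in P$. Define
$$J^H(\xi)=J(1_H\xi/t).$$
By (1), $J^H$ is a belief with support $\{\pi(\cdot\mid H):\pi\in P\}$. It is linear or concave if $J$ is. If $H$ is independent of $\mathcal C$ under every $\pi\in P$, then $J^H$ agrees with $J$ on $\mathcal C$.

**Lemma 2.** *Let $\mathbf J,\mathbf J'$ be finite and let $\mathcal C$ be a partition. There are sequences $\mathbf J^k\to\mathbf J$ and $\mathbf J'^k\to\mathbf J'$ in the domain such that, for each $k$, the profiles $\mathbf J^k$ and $\mathbf J'^k$ are polarized by the same partition and agree on $\mathcal C$ with $\mathbf J$ and $\mathbf J'$, respectively.*

*Proof.* Take a coin $U$ for $\mathcal C$ and the priors of both profiles. Let $A_i^k$ be the event that the $k$th digit of $U$ in base $n$ is $i-1$. Put $J_i^k=J_i^{A_i^k}$, and define $J_i'^k$ likewise. Only convergence remains to be shown. For each prior $\pi$, the variables $n1_{A_i^k}-1$, $k\ge1$, are orthogonal in $L^2(\pi)$ and have equal norms. Bessel's inequality gives $\int(n1_{A_i^k}-1)\xi\,d\pi\to0$ for every $\xi$. Now apply (1). ∎

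**Lemma 3.** *Every belief $J$ is a limit of beliefs with finite support that are linear or concave if $J$ is.*

*Proof.* Let $\mu\in\Pi$ dominate a support of $J$. The densities of its members form a compact subset of $L^1(\mu)$. So there are partitions $\mathcal C_k$, with cells of positive measure, such that $\|\mathbb E_\mu[\rho\mid\mathcal C_k]-\rho\|_1\le1/k$ for all these densities $\rho$. Put $J^k(\xi)=J(\mathbb E_\mu[\xi\mid\mathcal C_k])$. This is a belief with support $\{\mu(\cdot\mid C):C\in\mathcal C_k\}$. By (1) and the self-adjointness of conditional expectation, $|J^k(\xi)-J(\xi)|\le\|\xi\|_\infty/k$. ∎

## B. Implications of Independence of Redundant Acts and Continuity

**Lemma 4.** *Let $\mathbf J,\mathbf J'$ be polarized by the same partition $(A_i)$ and agree on a partition $\mathcal C$. Let $\mu\in\Pi$, and let $\mathbf u$ be arbitrary.*

*(a) If $X$ anchors $\mathbf u$, then $\mathcal A(\mathcal E,X)$ is co-redundant for $(\mathbf J,\mathbf u)$.*

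*(b) There is a sigma-algebra $\mathcal E'\supset\mathcal C$ on which $\mathbf J$ and $\mathbf J'$ agree and $\mu$ is non-atomic, such that $\mathcal A(\mathcal E',O)$ is co-redundant for $(\mathbf J,\mathbf u)$ and $(\mathbf J',\mathbf u)$.*

*Proof.* Let $\mathcal D$ be the common refinement of $\mathcal C$ and $(A_i)$. Take a coin $U$ for $\mathcal D$, all priors, and $\mu$. Let $\mathcal E'$ be generated by $\mathcal D$ and $U$. Since $U$ is uniform, all these measures are non-atomic on $\mathcal E'$.

Let $X$ anchor $\mathbf u$ and let $t\in[0,1]^n$. Consider an act in $\mathcal A(\mathcal E',X)$ that yields a best outcome of $i$ on $A_i\cap\{U\le t_i\}$ and a worst outcome of $i$ on the rest of $A_i$. Its value to agent $i$ is $t_i$ in both profiles. This proves both claims of co-redundancy.

Fix $i$ and an $\mathcal E'$-measurable variable $\xi$. For each $C\in\mathcal C$, it has the form $h_C\circ U$ on $C\cap A_i$. Under each of $i$'s priors in either profile, $\xi$ has the same expectation as $\eta=\sum_C1_C\int_0^1h_C$. By (1) and agreement on $\mathcal C$, we get $J_i(\xi)=J_i(\eta)=J_i'(\eta)=J_i'(\xi)$. ∎

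Write $\Gamma(\mathbf J,\mathbf u)$ for society's belief. By Lemma 1, it is unique unless society is completely indifferent, in which case we choose it arbitrarily. For Bayesian beliefs, the next lemma is Proposition 1.

**Lemma 5.** *Let $\Phi$ satisfy independence of redundant acts and continuity in beliefs. The following hold for finite profiles of beliefs.*

*(a) Society's utility function is a function $\psi(\mathbf u)$ of $\mathbf u$ alone.*

*(b) If $\psi(\mathbf u)$ is not constant and $\mathbf J,\mathbf J'$ agree on $\{E,E^c\}$, then $\Gamma(\mathbf J,\mathbf u)(1_E)=\Gamma(\mathbf J',\mathbf u)(1_E)$.*

*(c) If $\mathbf u=\mathbf u'$ on an anchoring set $X$, then $\psi(\mathbf u)\equiv\psi(\mathbf u')$ on $X$. If $\psi(\mathbf u)$ is not constant on $X$, then $\Gamma(\cdot,\mathbf u)=\Gamma(\cdot,\mathbf u')$.*

*Proof.* We claim that if $\mathbf J$ and $\mathbf J'$ agree on a partition $\mathcal C$, then
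$$V_{\mathbf J,\mathbf u}(f)=V_{\mathbf J',\mathbf u}(f)\qquad\text{for all $\mathcal C$-measurable acts } f. \tag{3}$$
Suppose first that both are polarized by the same partition. Choose $\mu$ dominating supports of society's beliefs at the two profiles, and take $\mathcal E'$ from Lemma 4(b). By independence of redundant acts, society's preferences on $\mathcal A(\mathcal E',O)$ are the same at both profiles. Lemma 1 and the normalization of society's utility function give (3). In general, apply this case to the pairs $\mathbf J^k,\mathbf J'^k$ of Lemma 2 and pass to the limit by continuity.

Taking $\mathcal C=\{\Omega\}$ in (3) gives (a). Applying (3) to a bet on $E$ gives (b).

For (c), let $\mathbf J$ be polarized. Such profiles exist by Lemma 2. By Lemma 4(a), society's preferences on $\mathcal A(\mathcal E,X)$ are the same at $(\mathbf J,\mathbf u)$ and $(\mathbf J,\mathbf u')$. Lemma 1 gives the first claim, and the second for polarized $\mathbf J$. For any finite $\mathbf J$ and event $E$, Lemma 2 provides a polarized profile that agrees with $\mathbf J$ on $\{E,E^c\}$. So by (b), $\Gamma(\mathbf J,\mathbf u)$ and $\Gamma(\mathbf J,\mathbf u')$ coincide on indicators, and hence are equal. ∎

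*Proof of Remark 2.* With Bayesian agents, continuity is used only to reduce (3) to the polarized case. A measurable real function of $\boldsymbol\pi$ depends on countably many of the numbers $\pi_i(E)$, and each event depends on countably many coordinates. So $V_{\boldsymbol\pi,\mathbf u}(f)$ depends only on the marginals of $\boldsymbol\pi$ on a countable $T_0\subset T$. Enlarge $T_0$ so that $\mathcal C$ depends only on $T_0$.

Choose non-atomic probabilities $\nu_1,\dots,\nu_n$ on $\{0,1\}^{T\setminus T_0}$ that are concentrated on disjoint events. In both profiles, replace agent $i$'s belief by the product of its marginal on $T_0$ with $\nu_i$. This preserves the values of $f$ and agreement on $\mathcal C$, and the new profiles are polarized by the same partition. Conversely, the rules in Proposition 2 are measurable. ∎

## C. Aggregation of Utility Functions

In Lemmas 6 to 9, we assume that $|O|\ge2n+3$ and that $\Phi$ satisfies the axioms of Proposition 2. In the setting of Theorem 2(b), it also satisfies ex-post Pareto indifference. All profiles of beliefs in these lemmas are finite.

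**Lemma 6.** *For every $\mathbf u$ there is an affine $\ell\colon\mathbb R^n\to\mathbb R$ with $\psi(\mathbf u)=\ell\circ\mathbf u$. If $\psi(\mathbf u)$ is not constant and all agents have the belief $\pi\in\Pi$, then society's belief is $\pi$.*

*Proof.* We may assume that $\psi(\mathbf u)$ is not constant. Let $J$ be society's belief when all agents hold $\pi$. Take a coin $U$ for $\pi$ that is an $\varepsilon$-coin for $J$. All agents are indifferent between a bet on $E$ and the same bet on $\{U\le\pi(E)\}$, and hence so is society. By (2), $|J(1_E)-\pi(E)|\le\varepsilon$. Thus $J=\pi$.

The rest is Harsanyi's argument. Every finitely supported lottery is induced by an act. So on the finitely supported signed measures of mass zero, $\psi(\mathbf u)$ vanishes wherever all $u_i$ vanish. It is therefore a linear combination of the $u_i$ plus a constant. ∎

Let $e_1,\dots,e_n$ be the unit vectors of $\mathbb R^n$. A **frame** of $\mathbf u$ is a tuple $(x_0,\dots,x_n)$ of outcomes with $\mathbf u(x_0)=0$ and $\mathbf u(x_i)=e_i$ for all $i$. The outcomes of a frame anchor $\mathbf u$.

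**Lemma 7.** *There is a strictly positive $w\in\Delta$ with $\psi(\mathbf u)\equiv w\cdot\mathbf u$ for all $\mathbf u$. The map $\Gamma(\cdot,\mathbf u)$ is the same for all $\mathbf u$ such that $w\cdot\mathbf u$ is not constant.*

*Proof.* **Step 1.** Suppose $\mathbf u$ has a frame. By Lemma 6 and the strict part of common-belief Pareto, $\psi(\mathbf u)\equiv w\cdot\mathbf u$ for a unique, strictly positive $w\in\Delta$. By Lemma 5(c), profiles that share a frame have the same $w$ and the same $\Gamma(\cdot,\mathbf u)$.

Two tuples of $n+1$ distinct outcomes that differ in one position are both frames of some profile. Since $|O|\ge n+2$, any two tuples of $n+1$ distinct outcomes are connected by a sequence of such changes. So all profiles with a frame have the same $w$ and the same map $\Gamma(\cdot,\mathbf u)$, which we denote by $\Gamma$.

**Step 2.** Suppose $X_1=O\setminus\{x\}$ anchors $\mathbf u$. We show that $\psi(\mathbf u)\equiv w\cdot\mathbf u$ on $X_1$, and that $\Gamma(\cdot,\mathbf u)=\Gamma$ if $w\cdot\mathbf u$ is not constant on $X_1$. Starting from $\mathbf u^0=\mathbf u$, make three changes.

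1. Obtain $\mathbf u^1$ by giving $x$ the vector $0$.
2. Let $X_2$ consist of $x$, a best outcome for each agent, and at most $n-1$ further outcomes, chosen so that $\mathbf u^1(X_2)$ and $\mathbf u^1(O)$ have the same linear span. Then $|X_2|\le2n$. Obtain $\mathbf u^2$ by giving some $y\notin X_2$ the vector $\mathbf 1$.
3. Let $X_3$ consist of $x$, $y$, and at most $n-1$ further outcomes, chosen so that $\mathbf u^2(X_3)$ and $\mathbf u^2(O)$ have the same linear span. Obtain $\mathbf u^3$ by giving $n$ outcomes outside $X_3$ the vectors $e_1,\dots,e_n$.

For $k=1,2,3$, the profiles $\mathbf u^{k-1}$ and $\mathbf u^k$ coincide on the anchoring set $X_k$. Let $S_k$ be the affine hull of $\mathbf u^k(X_k)$. Since $S_2$ and $S_3$ contain $0$, the choice of spans gives $S_1\subset S_2\subset S_3$.

Write $\psi(\mathbf u^k)=\ell_k\circ\mathbf u^k$ with $\ell_k$ affine. By Lemma 5(c), $\ell_{k-1}\equiv\ell_k$ on $S_k$, and hence on $S_1$. Since $\mathbf u^3$ has a frame, $\ell_3$ is equivalent to $z\mapsto w\cdot z$. This proves the first claim. If $w\cdot\mathbf u$ is not constant on $X_1$, then no $\ell_k$ is constant on $S_1$. So the second part of Lemma 5(c) applies to each of the three changes.

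**Step 3.** Every $\mathbf u$ has an anchoring set of at most $2n$ outcomes. Take three outcomes $x,y,z$ outside it. Step 2 applies to each of them.

If $w\cdot\mathbf u$ is constant, then $\psi(\mathbf u)$ is constant on $O\setminus\{x\}$ and on $O\setminus\{y\}$, and hence on $O$. Otherwise $w\cdot\mathbf u$ is non-constant on one of the sets $O\setminus\{x,y\}$, $O\setminus\{x,z\}$, $O\setminus\{y,z\}$, since they cover $O$ and have a common point. Say it is the first. The positive affine transformations that Step 2 provides on $O\setminus\{x\}$ and $O\setminus\{y\}$ must then coincide. So $\psi(\mathbf u)\equiv w\cdot\mathbf u$ on $O$, and Step 2 also gives $\Gamma(\cdot,\mathbf u)=\Gamma$. ∎

## D. Aggregation of Beliefs

Fix a $\mathbf u$ with a frame, so that society's belief is $\Gamma(\mathbf J)$. Let
$$z(\mathbf J,\xi)=\big(J_1(\xi),\dots,J_n(\xi),\bar J_1(\xi),\dots,\bar J_n(\xi)\big).$$

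**Lemma 8.** *If $z(\mathbf J,\xi)=z(\mathbf J',\xi')$, then $\Gamma(\mathbf J)(\xi)=\Gamma(\mathbf J')(\xi')$.*

*Proof.* **Step 1.** Let all priors of $\mathbf J$ give an event $N$ probability 0, and let $E,E'$ coincide outside $N$. We claim that $\Gamma(\mathbf J)(1_E)=\Gamma(\mathbf J)(1_{E'})$. In the setting of Theorem 2(b), this follows from ex-post Pareto indifference.

In the other settings, $\Gamma(\mathbf J)$ is concave and homogeneous, hence superadditive. Every $J_i$ agrees on $\{N,N^c\}$ with any one prior $\pi$ of $\mathbf J$. Lemmas 5(b) and 6 give $\Gamma(\mathbf J)(1_{N^c})=1$, that is, $\Gamma(\mathbf J)(-1_N)=0$. Since $1_E\ge1_{E'}-1_N$, we get $\Gamma(\mathbf J)(1_E)\ge\Gamma(\mathbf J)(1_{E'})$. The reverse inequality is symmetric.

**Step 2.** Suppose $\xi=1_E$ and $\xi'=1_{E'}$. Take a coin $U$ for the priors of both profiles and the partition generated by $E$ and $E'$. Let
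$$H=\{U\le\tfrac12\},\qquad B=(E\cap H)\cup(E'\setminus H),\qquad K_i=J_i^H,\qquad K_i'=(J_i')^{H^c}.$$
Then $z(\mathbf K,1_B)=z(\mathbf J,1_E)=z(\mathbf J',1_{E'})=z(\mathbf K',1_B)$. Every variable measurable with respect to $\{B,B^c\}$ has the form $\pm\alpha1_B+\beta$ with $\alpha\ge0$. So $\mathbf K$ and $\mathbf K'$ agree on $\{B,B^c\}$. Using Lemma 5(b) and Step 1 alternately,
$$\Gamma(\mathbf J)(1_E)=\Gamma(\mathbf K)(1_E)=\Gamma(\mathbf K)(1_B)=\Gamma(\mathbf K')(1_B)=\Gamma(\mathbf K')(1_{E'})=\Gamma(\mathbf J')(1_{E'}).$$

**Step 3.** In general, a common positive affine transformation puts the values of $\xi$ and $\xi'$ in $[0,1]$. Take a coin $U$ for the priors of both profiles and the partition generated by $\xi,\xi'$, chosen to be an $\varepsilon$-coin for $\Gamma(\mathbf J)$ and $\Gamma(\mathbf J')$. By (1), $z(\mathbf J,1_{\{U\le\xi\}})=z(\mathbf J,\xi)$, and likewise for $\mathbf J'$ and $\xi'$. Step 2 and (2) give $|\Gamma(\mathbf J)(\xi)-\Gamma(\mathbf J')(\xi')|\le4\varepsilon$. Let $\varepsilon\to0$. ∎

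**Lemma 9.** *On finite profiles, $\Gamma$ has the form stated in Proposition 2, Theorem 2(a), or Theorem 2(b), according to the setting.*

*Proof.* By Lemma 8, $\Gamma(\mathbf J)(\xi)=F(z(\mathbf J,\xi))$ for a function $F$ on the set $Z$ of vectors $z(\mathbf J,\xi)$. This set is closed under the maps $z\mapsto\alpha z+\beta\mathbf 1$ with $\alpha\ge0$, and $F(\alpha z+\beta\mathbf 1)=\alpha F(z)+\beta$.

Let $\boldsymbol\pi$ be a Bayesian profile polarized by $(A_i)$. For $a\in\mathbb R^n$, put
$$G(a)=F(a,a)=\Gamma(\boldsymbol\pi)\Big(\sum_ia_i1_{A_i}\Big).$$
Then $G$ is non-decreasing and $G(\alpha a+\beta\mathbf 1)=\alpha G(a)+\beta$. If society is Bayesian, $G$ is linear, so $G(a)=v\cdot a$ with $v\in\Delta$. If society is maxmin, $G$ is concave, so $G(a)=\min_{v\in M}v\cdot a$ for a compact convex $M\subset\Delta$.

**Case 1: Bayesian agents.** Here $\bar J_i=J_i$, and the proof is complete.

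**Case 2: Maxmin agents.** Here every $(a,b)\in Z$ has $a\le b$. We show that $F(a,b)=G(a)$. For $m\ge2$, partition $\Omega$ into events $A_{il}$, with $i\in I$ and $l\le m$, each carrying some $\pi_{il}\in\Pi$. Let $J_i(\xi)=\min_l\int\xi\,d\pi_{il}$. Let $\xi_l$ equal $b_i$ on $A_{il}$ and $a_i$ on $A_{il'}$ for $l'\ne l$. Then $z(\mathbf J,\xi_l)=(a,b)$. The average of the $\xi_l$ equals $a_i+(b_i-a_i)/m$ on $\bigcup_lA_{il}$. Monotonicity and concavity of $\Gamma(\mathbf J)$ give
$$G(a)\le F(a,b)\le G\big(a+(b-a)/m\big).$$
Let $m\to\infty$. We obtain $\Gamma(\mathbf J)(\xi)=\min_{v\in M}\sum_iv_iJ_i(\xi)$ for every finite $\mathbf J$. This is the minimal expectation over the compact convex set $\bigcup_{v\in M}\sum_iv_iP_i$.

**Case 3: General beliefs.** We must show that $Z=\mathbb R^{2n}$ and that $F$ is non-decreasing. By rescaling, it suffices to consider $(a,b)\le(a',b')$ in $[0,1]^{2n}$. Take a partition $(B_1,B_2,B_3)$ and $p_l\in\Pi$ with $p_l(B_l)=1$. Define a normalized capacity $\nu_i$ on $\{1,2,3\}$ by
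$$\nu_i(1)=a_i,\quad\nu_i(2)=0,\quad\nu_i(3)=1-b_i',\quad\nu_i(12)=a_i',\quad\nu_i(13)=1,\quad\nu_i(23)=1-b_i .$$
It is monotone. Let $J_i(\xi)$ be the Choquet integral of $(\int\xi\,dp_l)_{l=1,2,3}$ with respect to $\nu_i$. This is a belief with support $\{p_1,p_2,p_3\}$. We have $z(\mathbf J,1_{B_1})=(a,b)$ and $z(\mathbf J,1_{B_1\cup B_2})=(a',b')$. So both vectors lie in $Z$, and monotonicity of $\Gamma(\mathbf J)$ gives $F(a,b)\le F(a',b')$. ∎

*Proof of Proposition 2 and Theorem 2.* All the stated rules have the form in Theorem 2(b), with $F(a,b)=G(a)$ in the Bayesian and maxmin cases. Such an $F$ is 1-Lipschitz in the supremum norm. Inequality (1) for $J_i$ implies the same inequality for $\bar J_i$. Hence $F(z(\mathbf J,\cdot))$ is a belief, supported by the union of the agents' supports.

Suppose $\Phi$ satisfies the axioms. Lemmas 7 and 9 give the representation for finite $\mathbf J$. For other $\mathbf J$, approximate as in Lemma 3. Continuity, applied to constant acts, shows that society's utility function is still $\psi(\mathbf u)$. If this is not constant, continuity applied to bets shows that society's belief coincides with $F(z(\mathbf J,\cdot))$ on indicators. The two beliefs are therefore equal.

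Conversely, suppose $\Phi$ has the stated form. Common-belief Pareto holds because $F(c\mathbf 1)=c$ and all $w_i>0$. Continuity in beliefs follows from continuity of $F$.

Next, let two profiles agree on a set $\mathcal A(\mathcal E',X)$ that is co-redundant for both. Every agent attains the values 0 and 1 on this set, and acts have finite range. So $X$ anchors both $\mathbf u$ and $\mathbf u'$. By Lemma 1, $\mathbf u=\mathbf u'$ on $X$ and the agents' beliefs agree on $\mathcal E'$. Hence society's preferences on $\mathcal A(\mathcal E',X)$ agree.

Finally, let $N$ be null for agent $i$. Then $J_i$ gives equal values to indicators that coincide outside $N$. By (2), the same holds for all variables, and therefore also for $\bar J_i$. This gives ex-post Pareto indifference. ∎

*Proof of Theorem 1 and Corollary 1.* In the corollary, $G$ is linear, so $M$ is a singleton $\{v\}$. In both results, take a Bayesian profile that is polarized by $(A_i)$ and has a frame $(x_0,\dots,x_n)$. Society's probability of $A_i$ is $v_i$. Its utility gains from $x_0$ to the $x_i$ are proportional to the $w_i$. Exchanging the preferences of agents $i$ and $j$ exchanges the corresponding numbers. So anonymity forces $v_i=v_j$ and $w_i=w_j$. Conversely, equal weights give an anonymous SWF with the required properties. ∎

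## E. Implications of the Small Worlds Axiom

Since $O$ is infinite, any finitely many elements of $L^n$ can be realized as tuples $d(f)$ at a single polarized profile. To do so, assign outcomes to the finitely many vectors involved and to $0$ and $\mathbf 1$, and define each act separately on each $A_j$.

*Proof of Proposition 3.* Suppose $\Phi$ has the stated form. Ex-post Pareto indifference is immediate. Small worlds holds with the partition generated by $f$ and $g$. Independence of redundant acts follows from Lemma 1, as in the proof of Theorem 2. For the converse, assume the axioms.

**Step 1.** *Let $f,g$ be $\mathcal C$-measurable with values in $X$. If $\boldsymbol\pi,\boldsymbol\pi'$ agree on $\mathcal C$, and $\mathbf u=\mathbf u'$ on $X$, and $X$ is anchoring, then $f$ and $g$ are ranked alike at $(\boldsymbol\pi,\mathbf u)$ and $(\boldsymbol\pi',\mathbf u')$.*

Let $\mathcal D$ refine $\mathcal C$ and the partitions that small worlds provides at the two profiles. Lemma 2 gives $\boldsymbol\pi^1$ and $\boldsymbol\pi'^1$, polarized by the same partition, that agree on $\mathcal D$ with $\boldsymbol\pi$ and $\boldsymbol\pi'$, respectively. The ranking is preserved along
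$$(\boldsymbol\pi,\mathbf u),\quad(\boldsymbol\pi^1,\mathbf u),\quad(\boldsymbol\pi'^1,\mathbf u),\quad(\boldsymbol\pi'^1,\mathbf u'),\quad(\boldsymbol\pi',\mathbf u').$$
The first and last moves use small worlds. The middle two use independence of redundant acts with Lemma 4(b) and Lemma 4(a).

**Step 2.** *Suppose that for each $j$, the distribution of $(\mathbf u\circ f,\mathbf u\circ g)$ under $\pi_j$ equals that of $(\mathbf u'\circ f',\mathbf u'\circ g')$ under $\pi_j'$. Then $f,g$ are ranked at $(\boldsymbol\pi,\mathbf u)$ as $f',g'$ are at $(\boldsymbol\pi',\mathbf u')$.*

Choose a finite set $X$ that anchors $\mathbf u$ and contains the ranges of $f$ and $g$. Choose $X'$ likewise for the second profile. Take a set $Y$, disjoint from $X\cup X'$, with one outcome for each vector in $\mathbf u(X)\cup\mathbf u'(X')$. By Step 1, we may change $\mathbf u$ and $\mathbf u'$ so that each outcome in $Y$ carries its vector. By ex-post Pareto indifference, we may replace every outcome of the four acts by the outcome in $Y$ with the same vector. Now $\mathbf u=\mathbf u'$ on the anchoring set $Y$, and $(f,g)$ has the same distribution under $\pi_j$ as $(f',g')$ under $\pi_j'$.

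Take a coin $U$ for all beliefs and the partition generated by the four acts, and let $H=\{U\le\frac12\}$. By Step 1, we may condition every $\pi_j$ on $H$ and every $\pi_j'$ on $H^c$. Let $(f'',g'')$ equal $(f,g)$ on $H$ and $(f',g')$ on $H^c$. By ex-post Pareto indifference, $(f'',g'')$ is ranked as $(f,g)$ at the first profile and as $(f',g')$ at the second. The conditioned beliefs agree on the partition generated by $f''$ and $g''$. So Step 1 completes the argument.

**Step 3.** *The ranking of $f$ and $g$ depends only on $d(f)$ and $d(g)$.*

By Step 1 and Lemma 2, we may assume that beliefs are polarized by some $(A_j)$. Take a coin for the partition generated by $f$, $g$, and $(A_j)$. Define an act $h$ on each $A_j$ as a function of this coin, with the distribution that $g$ has under $\pi_j$. Under every $\pi_j$, the act $h$ is independent of $(f,g)$.

The pairs $(g,h)$ and $(h,g)$ have the same distributions. So Step 2 and completeness give $g\sim h$. Hence $f,g$ are ranked as $f,h$ are. The distribution of $(\mathbf u\circ f,\mathbf u\circ h)$ under $\pi_j$ is the product of $d_j(f)$ and $d_j(g)$. The claim follows from Step 2.

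This defines $\succcurlyeq^*$. It is complete and transitive because any three elements of $L^n$ can be realized at one profile. ∎

*Proof of Theorem 3.* Both rules have the form in Proposition 3 and are additive across states. They satisfy the remaining conditions by inspection. For uniqueness, let $\succcurlyeq^*$ be the order from Proposition 3. We adapt a symmetrization argument that goes back to Milnor (1954) and d'Aspremont and Gevers (1977).

**Step 1.** *For $p,q\in L^n$, the ranking of $p$ and $q$ depends only on $p-q$.*

Let $p-q=p'-q'$. Let $s_j^+$ and $s_j^-$ be the positive and negative parts of $p_j-q_j$. They have the same mass $t_j$. There are measures $c_j,c_j'$ of mass $1-t_j$ with
$$p_j=s_j^++c_j,\qquad q_j=s_j^-+c_j,\qquad p_j'=s_j^++c_j',\qquad q_j'=s_j^-+c_j'.$$
At a polarized profile whose outcomes carry all vectors involved, choose $E$ with $\pi_j(E)=t_j$ for all $j$. On $A_j\cap E$, let $f=f'$ realize $s_j^+$ and let $g=g'$ realize $s_j^-$. On $A_j\setminus E$, let $f=g$ realize $c_j$ and let $f'=g'$ realize $c_j'$. The sure-thing principle gives the claim.

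**Step 2.** A permutation $\sigma$ of the agents acts on $L^n$ by permuting both the $n$ components and the $n$ coordinates of $[0,1]^n$. Let $S(p)=\frac1{n!}\sum_\sigma\sigma p$. *We claim that $p\sim^*S(p)$.*

By anonymity, $p\succcurlyeq^*q$ if and only if $\sigma p\succcurlyeq^*\sigma q$. Hence, by Step 1 and completeness, $p\sim^*q$ whenever $\tau p-\tau q=q-p$ for some transposition $\tau$.

Write $p$ as the average of $n!$ copies of itself. Replacing one term $r$ of such an average by $\tau r$ changes the average by $(\tau r-r)/n!$. This difference is negated by $\tau$, so the replacement preserves indifference. Transpositions generate all permutations, so finitely many replacements lead from $p$ to $S(p)$.

**Step 3.** For $x\in[0,1]^n$, let $[x]=(\delta_x,\dots,\delta_x)$, and let $\bar x$ be the average of the coordinates of $x$. Common-belief Pareto has two consequences. The tuples $[c\mathbf 1]$ are strictly ordered by $c$. And $(r,\dots,r)\sim^*[x]$ whenever $r\in L$ has mean $x$.

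For (a), Step 2 gives $[x]\sim^*S([x])\sim^*[\bar x\mathbf 1]$. By statewise dominance, $d(f)\sim^*p$, where $p$ arises from $d(f)$ by replacing each vector $x$ by $\bar x\mathbf 1$. Permuting coordinates fixes such vectors, so all components of $S(p)$ equal $\frac1n\sum_jp_j$. Therefore
$$d(f)\sim^*S(p)\sim^*[c\mathbf 1]\qquad\text{with}\qquad c=\frac1{n^2}\sum_{i,j}\int u_i\circ f\,d\pi_j .$$
This is BARU.

For (b), an act that realizes $S(d(f))$ gives every agent the expected utility $c=\frac1n\sum_i\int u_i\circ f\,d\pi_i$. Step 2 and Pareto indifference give $d(f)\sim^*[c\mathbf 1]$. This is ex-ante relative utilitarianism. ∎
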